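\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Wb}{\mathbf W}
\newcommand{\ab}{\mathbf a}
\newcommand{\Om}{\Omega}
\newcommand{\kp}{\kappa}
\newcommand{\Hd}{H^1_{\rm div}(\Omega)}
\newcommand{\Es}{{\rm E}_{\rm g.st}(\kappa,H)}
\newcommand{\GL}{\mathcal E_{\kappa,H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bulk energy under a magnetic step]{An elementary proof of the bulk energy asymptotics under a magnetic step}
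\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short variational proof of the formula of Assaad and Kachmar for the Ginzburg-Landau ground state energy in a step magnetic field. The proof uses neither the Ginzburg-Landau equations nor a priori estimates on minimizers, and it includes the construction of the limiting energy. It reaches the endpoint remainder $O(\kappa^{3/2})$, uniformly in the intensity of the field. The distribution of the $L^4$-norm of the order parameter follows, with a rate.
\end{abstract}
\maketitle

\section{Introduction and Main results}

\subsection*{Motivation}
When a Type~II superconductor is placed in a field comparable with its Ginzburg-Landau parameter, its energy per unit area is, to leading order, a universal function of the local field strength. Sandier and Serfaty \cite{SS} proved this for uniform fields, Attar \cite{At1} for smooth fields, and Assaad and Kachmar \cite{AK} for fields with a jump.

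The obstacle in such results is that the field inside the sample is an unknown of the problem. It is usually compared with the applied field by means of regularity estimates for the Ginzburg-Landau system. Our purpose is to show that the magnetic term of the energy already pays for this comparison, square by square, for every configuration.

\subsection*{The functional}
For $\kp,H>0$, $\psi\in H^1(\Om;\C)$ and $\Ab\in H^1(\Om;\R^2)$, set
\begin{equation}\label{eq:GL}
\GL(\psi,\Ab)=\int_\Om\Big(|(\nabla-i\kp H\Ab)\psi|^2-\kp^2|\psi|^2+\frac{\kp^2}2|\psi|^4\Big)dx+M(\Ab)\,,
\end{equation}
where
$$M(\Ab)=\kp^2H^2\int_\Om|\curl\Ab-B_0|^2\,dx$$
is the magnetic energy. Call a measurable set $V\subset\Om$ \emph{regular} if $\partial V$ is contained in finitely many curves of finite length. The following conditions on the sample $\Om$ and the applied field $B_0$ are in force throughout. They are implied by \cite[Assumption~1.1]{AK}.

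\begin{assumption}\label{assump}~
\begin{enumerate}
\item $\Om\subset\R^2$ is a bounded, simply connected domain with $C^2$ boundary;
\item $\Om_1$ and $\Om_2$ are disjoint, open and regular subsets of $\Om$;
\item $\Om\subset\Om_1\cup\Om_2\cup\Sigma$, where $\Sigma=\partial\Om_1\cup\partial\Om_2$;
\item $B_0=\mathbf 1_{\Om_1}+a\mathbf 1_{\Om_2}$ with $a\in[-1,1)\setminus\{0\}$.
\end{enumerate}
\end{assumption}

Let $\Hd$ consist of the divergence free fields in $H^1(\Om;\R^2)$ that are tangent to $\partial\Om$. The ground state energy is
$$\Es=\inf\{\GL(\psi,\Ab)~:~(\psi,\Ab)\in H^1(\Om;\C)\times\Hd\}\,.$$
Minimizers and critical points are understood in this space.

\subsection*{Energy asymptotics and applications}
Let $Q_R=(-R/2,R/2)^2$ and $\Ab_0(x)=\frac12(-x_2,x_1)$. The limiting energy of \cite{SS,FK} is defined for $b>0$ by
\begin{equation}\label{eq:g}
\begin{gathered}
g(b)=\lim_{R\to\infty}\frac{m_0(b,R)}{R^2}\,,\\
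m_0(b,R)=\inf_{u\in H^1_0(Q_R)}\int_{Q_R}\Big(b|(\nabla-i\Ab_0)u|^2-|u|^2+\frac12|u|^4\Big)dx\,.
\end{gathered}
\end{equation}
We assume nothing about $g$. The existence of the limit is part of Proposition~\ref{prop:g}.

\begin{theorem}\label{thm:main}{\bf[Asymptotics of the energy]}
Under Assumption~\ref{assump}, there is a constant $C$, depending only on $\Om$, $\Om_1$ and $\Om_2$, such that for all $\kp\geq1$ and $H>0$,
$$\Big|\Es-\kp^2\int_\Om g\Big(\frac H\kp|B_0(x)|\Big)dx\Big|\leq C\kp^{3/2}\,.$$
\end{theorem}

\begin{theorem}\label{thm:L4}{\bf[Local $L^4$-norm of the order parameter]}
Under Assumption~\ref{assump}, let $V\subset\Om$ be regular. There is a constant $C$ such that the following holds for all $\kp\geq1$ and $H>0$.
\begin{enumerate}
\item If $(\psi,\Ab)$ is a critical point of \eqref{eq:GL}, then
$$\int_V|\psi|^4\,dx+2\int_V g\Big(\frac H\kp|B_0(x)|\Big)dx\leq C\kp^{-1/2}\,.$$
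\item If $(\psi,\Ab)$ is a minimizer, then $M(\Ab)\leq C\kp^{3/2}$ and
$$\Big|\int_V|\psi|^4\,dx+2\int_V g\Big(\frac H\kp|B_0(x)|\Big)dx\Big|\leq C\kp^{-1/2}\,.$$
\end{enumerate}
\end{theorem}

\subsection*{Discussion of Theorems~\ref{thm:main} and~\ref{thm:L4}}
Theorem~\ref{thm:main} contains the main result of Assaad and Kachmar \cite[Thm.~1.2]{AK}. There the remainder is shown to lie between $-C\kp^\tau$ and $C\kp^{3/2}$ for each $\tau\in(\frac32,2)$, provided that $\kp$ is large and $c_1\leq H/\kp\leq c_2$. Theorem~\ref{thm:L4} contains \cite[Cor.~1.3 and Thm.~1.4]{AK}, and replaces the $o(1)$ of the latter by a rate. The exponential decay also studied in \cite{AK} is a separate question, which we do not revisit.

The proof of the energy formula in \cite{AK} rests on two bodies of results.
\begin{enumerate}
\item \emph{A priori estimates.} The Ginzburg-Landau equations, the maximum principle, $H^2$ regularity for the curl-div system and a Sobolev embedding give a H\"older bound on the induced potential. The later treatments of H\"older fields \cite{HK-decay} and of $H^1$ fields \cite{KW} use the same bound. For a uniform field, a remainder of the order of ours is obtained in \cite[Prop.~3.1]{HK-density} from the deeper $C^1$ estimates of \cite{FH}.
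\item \emph{The thermodynamic limit.} The existence of $g$ and the rate of convergence of the Dirichlet and Neumann energies are quoted from \cite{At2,FK,SS}. In \cite[Sec.~2]{At2}, the rate, credited there to Fournais, is derived from the equation for the minimizers on a square.
\end{enumerate}
Our proof of Theorem~\ref{thm:main} removes the first item. It obtains the second from the same two lemmas that prove the theorem.

\subsection*{Notation}
\begin{itemize}
\item Constants $C$ depend only on $\Om$, $\Om_1$, $\Om_2$ and, when present, $V$.
\item Squares are open, with sides parallel to the axes. The area of $V$ is $|V|$.
\item We write $\nabla_\ab=\nabla-i\ab$.
\end{itemize}

\subsection*{On the proofs and the plan of the paper}
Like the works above, we divide the sample into small squares. We then use two facts about the least energy on a square.
\begin{itemize}
\item It is stable under $L^2$ perturbations of the field (Lemma~\ref{lem:field}). When the perturbation is the induced field, the error is a fraction of $M(\Ab)$ and is absorbed. This is the point of the paper. The underlying gauge inequality is elementary, and a version of it appears in Kachmar and Wehbe \cite[Sec.~3]{KW}, who use it for the applied field. Keeping the magnetic term in local energies is familiar from the theory of vortices \cite{SS-b}.
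\item Imposing a Dirichlet condition costs at most a boundary term (Lemma~\ref{lem:bracket}). This is classical Dirichlet-Neumann bracketing. For constant fields the comparison is in \cite[Sec.~2]{At2}, whose non-negative normalization of the energy we also adopt. We deduce it from a pointwise inequality, with the standard truncation at $|u|=1$ in place of the maximum principle.
\end{itemize}
Apart from basic properties of Sobolev spaces, the only result we quote is the $H^2$ solvability of the Dirichlet problem for the Laplacian. In Theorem~\ref{thm:main} it serves only to provide a potential of $B_0$ in $\Hd$.

Section~\ref{sec:lim} proves the two lemmas and constructs $g$. Sections~\ref{sec:ub} and~\ref{sec:lb} give the two energy bounds, and Section~\ref{sec:proof} deduces the theorems. Two standard facts on vector potentials are proved in Appendix~\ref{sec:gauge}.

\section{The local and limiting energies}\label{sec:lim}

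Fix $\kp>0$. Let $U$ be a square or the set $\Om$, and let $\ab\in H^1(U;\R^2)$. For $u\in H^1(U;\C)$ and measurable $V\subset U$, define
$$J(u,\ab;V)=\int_V\Big(|\nabla_\ab u|^2+\frac{\kp^2}2(1-|u|^2)^2\Big)dx\,,$$
$$e_N(\ab;U)=\inf_{u\in H^1(U)}J(u,\ab;U)\,,\qquad e_D(\ab;U)=\inf_{u\in H^1_0(U)}J(u,\ab;U)\,.$$
The integrand of $J$ is non-negative, and
\begin{equation}\label{eq:shift}
\GL(\psi,\Ab)+\frac{\kp^2}2|\Om|=J(\psi,\kp H\Ab;\Om)+M(\Ab)\,.
\end{equation}

In the definition of $e_N$ we may restrict to functions with $|u|\leq1$. Indeed, $w=u/\max(1,|u|)$ belongs to $H^1(U)$ and equals $u$ on $\{|u|\leq1\}$. Almost everywhere on $\{|u|>1\}$, we have $|w|=1$ and $\nabla_\ab w=i|u|^{-3}u\,{\rm Im}(\overline u\,\nabla_\ab u)$, so that $|\nabla_\ab w|\leq|\nabla_\ab u|$.

\begin{lemma}\label{lem:field}{\bf[Change of field]}
Let $Q$ be a square of side $\ell$ and let $\ab,\ab'\in H^1(Q;\R^2)$. For every $\delta>0$,
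$$e_N(\ab';Q)\leq(1+\delta)\Big(e_N(\ab;Q)+\frac{\ell^2}\delta\int_Q|\curl(\ab'-\ab)|^2\,dx\Big)\,.$$
In particular, $e_N(\ab;Q)$ depends on $\ab$ only through $\curl\ab$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gauge}, $\ab'-\ab=\nabla\varphi+\mathbf r$ with $\varphi\in H^1(Q;\R)$ and $\|\mathbf r\|_{L^2(Q)}\leq\ell\|\curl(\ab'-\ab)\|_{L^2(Q)}$. If $u\in H^1(Q)$ and $|u|\leq1$, then $e^{i\varphi}u\in H^1(Q)$ and
$$|\nabla_{\ab'}(e^{i\varphi}u)|^2=|\nabla_\ab u-i\mathbf r u|^2\leq(1+\delta)\big(|\nabla_\ab u|^2+\delta^{-1}|\mathbf r|^2\big)\,.$$
Add the potential term, integrate, and take the infimum over $u$. For the last assertion, let $\delta\to0$ and exchange $\ab$ and $\ab'$.
\end{proof}

\begin{lemma}\label{lem:bracket}{\bf[Bracketing]}
Let $Q^1,\dots,Q^n\subset U$ be disjoint squares of sides $\ell_1,\dots,\ell_n$. Then
$$0\leq e_D(\ab;U)-\sum_je_N(\ab;Q^j)\leq10\kp\sum_j\ell_j+\frac{\kp^2}2\Big|U\setminus\bigcup_jQ^j\Big|\,.$$
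\end{lemma}

\begin{proof}
The first inequality holds because the integrand of $J$ is non-negative. For the second, take $u_j\in H^1(Q^j)$ with $|u_j|\leq1$, and set
$$v_j=u_j\sin\theta_j\in H^1_0(Q^j)\,,\qquad\theta_j(x)=\min\Big(\kp\dist(x,\partial Q^j),\frac\pi2\Big)\,.$$
Then $v_j=u_j$ outside the layer $\{\theta_j<\pi/2\}$, whose area is at most $2\pi\ell_j/\kp$. In the layer, the potential term of $v_j$ is at most $\kp^2/2$, and the Cauchy-Schwarz inequality gives
$$|\nabla_\ab v_j|^2\leq\big(|\nabla_\ab u_j|\sin\theta_j+\kp\cos\theta_j\big)^2\leq|\nabla_\ab u_j|^2+\kp^2\,.$$
Hence $J(v_j,\ab;Q^j)\leq J(u_j,\ab;Q^j)+3\pi\kp\ell_j$. Test $e_D(\ab;U)$ with the function equal to $v_j$ on each $Q^j$ and to $0$ elsewhere, and take the infimum over the $u_j$.
\end{proof}

\begin{proposition}\label{prop:g}
For every $b>0$, the limit in \eqref{eq:g} exists and belongs to $[-\frac12,0]$. If $Q$ is a square of side $\ell$ on which $\curl\ab$ is constant with modulus $\kp^2b$, then
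\begin{equation}\label{eq:cell}
e_N(\ab;Q)\leq\kp^2\ell^2\Big(g(b)+\frac12\Big)\leq e_N(\ab;Q)+10\kp\ell\,.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:field}, translation, and the symmetry $(u,\ab)\mapsto(\overline u,-\ab)$, the energy $e_N(\ab;Q)$ has the same value $\nu(\ell)$ for all such $Q$ and $\ab$. For $L>0$ and $R=\kp\sqrt b\,L$, the dilation $y=\kp\sqrt b\,x$ gives
$$\frac{m_0(b,R)}{R^2}+\frac12=\frac{e_D(\kp^2b\Ab_0;Q_L)}{\kp^2L^2}\,.$$
This number lies in $[0,\frac12]$, as the trial function $0$ shows. The square $Q_L$ contains $n^2$ disjoint squares of side $\ell$, where $n=\lfloor L/\ell\rfloor$. By Lemma~\ref{lem:bracket},
$$n^2\nu(\ell)\leq e_D(\kp^2b\Ab_0;Q_L)\leq n^2\big(\nu(\ell)+10\kp\ell\big)+\frac{\kp^2}2(L^2-n^2\ell^2)\,.$$
Divide by $\kp^2L^2$ and let $L\to\infty$. Every limit point of $m_0(b,R)/R^2+\frac12$ lies in the interval
$$\Big[\frac{\nu(\ell)}{\kp^2\ell^2}\,,\ \frac{\nu(\ell)}{\kp^2\ell^2}+\frac{10}{\kp\ell}\Big]\,.$$
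As $\ell$ can be arbitrarily large, there is only one limit point, and it satisfies \eqref{eq:cell} for every $\ell$.
\end{proof}

\section{Energy Upper Bound}\label{sec:ub}

We first set up the grid used in both bounds. For measurable $V\subset\Om$, put
$$I(V)=\kp^2\int_V\Big(g\Big(\frac H\kp|B_0(x)|\Big)+\frac12\Big)dx\,,\qquad\text{so that}\quad0\leq I(V)\leq\frac{\kp^2}2|V|\,.$$
For $V$ regular and $0<\ell\leq1$, let $\mathcal I_\ell(V)$ be the family of squares $\ell z+(0,\ell)^2$, $z\in\mathbb Z^2$, contained in $V\cap\Om_1$ or in $V\cap\Om_2$. Let $V_\ell$ be their union. Then
\begin{equation}\label{eq:grid}
{\rm Card}\,\mathcal I_\ell(V)\leq|\Om|\ell^{-2}\,,\qquad|V\setminus V_\ell|\leq C\ell\,.
\end{equation}
To see the second bound, note that a grid square which meets $V$ and avoids $\Sigma\cup\partial V$ belongs to $\mathcal I_\ell(V)$, by connectedness. Moreover, a curve of length $\Lambda$ splits into at most $1+\Lambda/\ell$ arcs of length at most $\ell$, and each arc meets at most four grid squares.

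Using Lemma~\ref{lem:F}, fix $\Fb\in\Hd$ with $\curl\Fb=B_0$. Since $B_0$ is constant on each $Q\in\mathcal I_\ell(V)$, Proposition~\ref{prop:g} with $b=H|B_0|/\kp$ reads
\begin{equation}\label{eq:cellF}
I(Q)-10\kp\ell\leq e_N(\kp H\Fb;Q)\leq I(Q)\,.
\end{equation}

\begin{proposition}\label{prop:ub}
For $\kp\geq1$ and $H>0$,
$$\Es+\frac{\kp^2}2|\Om|\leq I(\Om)+C\kp^{3/2}\,.$$
\end{proposition}

\begin{proof}
By \eqref{eq:shift} and $M(\Fb)=0$, the left side is at most $e_D(\kp H\Fb;\Om)$. Lemma~\ref{lem:bracket} for the family $\mathcal I_\ell(\Om)$, together with \eqref{eq:grid} and \eqref{eq:cellF}, bounds this by $I(\Om)+C(\kp\ell^{-1}+\kp^2\ell)$. Take $\ell=\kp^{-1/2}$.
\end{proof}

\section{Energy Lower Bound}\label{sec:lb}

The lower bound is local and holds for arbitrary configurations.

\begin{proposition}\label{prop:lb}
Let $V\subset\Om$ be regular, $\kp\geq1$ and $H>0$. For all $(\psi,\Ab)\in H^1(\Om;\C)\times H^1(\Om;\R^2)$,
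$$J(\psi,\kp H\Ab;V)+\kp^{-1/2}M(\Ab)\geq I(V)-C\kp^{3/2}\,.$$
\end{proposition}

\begin{proof}
Let $\ell=\kp^{-1/2}$ and $Q\in\mathcal I_\ell(V)$. Apply Lemma~\ref{lem:field} with $\ab=\kp H\Ab$, $\ab'=\kp H\Fb$ and $\delta=\ell$, and then \eqref{eq:cellF}:
$$J(\psi,\kp H\Ab;Q)+\ell\kp^2H^2\int_Q|\curl\Ab-B_0|^2\,dx\geq\frac{e_N(\kp H\Fb;Q)}{1+\ell}\geq(1-\ell)I(Q)-10\kp\ell\,.$$
Sum over $Q$. Both integrands on the left are non-negative, so \eqref{eq:grid} gives
\[J(\psi,\kp H\Ab;V)+\ell M(\Ab)\geq(1-\ell)I(V_\ell)-C\kp\ell^{-1}\geq I(V)-C(\kp^2\ell+\kp\ell^{-1})\,.\qedhere\]
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\kp^{-1/2}\leq1$, Proposition~\ref{prop:lb} with $V=\Om$ and \eqref{eq:shift} give
$$\Es+\frac{\kp^2}2|\Om|\geq I(\Om)-C\kp^{3/2}\,.$$
Proposition~\ref{prop:ub} is the matching upper bound. Subtract $\kp^2|\Om|/2$ from both.
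\end{proof}

\begin{rem}\label{rem:Whitney}
Using squares of several sizes, as in a Whitney decomposition, the same proof gives for $\kp\geq2$
$$-C\kp^{4/3}\leq\Es-\kp^2\int_\Om g\Big(\frac H\kp|B_0(x)|\Big)dx\leq C\kp\log\kp\,.$$
Indeed, let $\kp^{-1}<\ell\leq1$ and $\ell_k=2^{-k}\ell$, and let $K$ be the first index with $\ell_K\leq\kp^{-1}$. The maximal squares of $\bigcup_{k=0}^K\mathcal I_{\ell_k}(\Om)$ are disjoint and cover $\Om$ up to an area $C/\kp$. For $k\geq1$, those of side $\ell_k$ lie in $\Om\setminus\Om_{\ell_{k-1}}$, so by \eqref{eq:grid} their sides add up to at most $C$. The sum of all the sides is thus at most $C(\ell^{-1}+\log\kp)$.

With this family and $\ell=1$, the error in the proof of Proposition~\ref{prop:ub} is $C\kp\log\kp$. In the proof of Proposition~\ref{prop:lb}, take $\delta=\ell^2$, so that the coefficient $\ell_k^2/\delta$ of the magnetic energy is at most $1$. The error is then $C(\kp^2\ell^2+\kp\ell^{-1}+\kp\log\kp)$, and we choose $\ell=\kp^{-1/3}$.
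\end{rem}

Theorem~\ref{thm:L4} concerns critical points, so the first variation of $\GL$ now enters. We follow the scheme of \cite[Sec.~6]{AK}, which draws on \cite{HK-arma}: a cut-off gives the upper bound, and passing to the complement gives the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:L4}]
Let $(\psi,\Ab)$ be a critical point. Write $\ab=\kp H\Ab$, and let $e$ be the integrand of $J(\psi,\ab;\Om)$.

{\bf Step 1.} (Two variations.)
Let $\chi$ be a real Lipschitz function. Varying $\psi$ in the direction $\chi\psi$ gives
\begin{equation}\label{eq:var}
\int_\Om\chi\Big(e+\frac{\kp^2}2|\psi|^4\Big)dx=\frac{\kp^2}2\int_\Om\chi\,dx-{\rm Re}\int_\Om\overline\psi\,\nabla\chi\cdot\nabla_\ab\psi\,dx\,.
\end{equation}
The choice $\chi=1$ shows that $\|\psi\|_{L^4}\leq C$ and $\|\nabla_\ab\psi\|_{L^2}\leq C\kp$. Next, vary $\Ab$ in the direction of the field $\Wb$ given by Lemma~\ref{lem:F} for $h=\curl\Ab-B_0$. By H\"older's inequality and the embedding $H^1\subset L^4$,
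$$M(\Ab)=\kp H\int_\Om\Wb\cdot{\rm Im}(\overline\psi\,\nabla_\ab\psi)\,dx\leq C\kp^2H\|\Wb\|_{L^4}\leq C\kp M(\Ab)^{1/2}\,.$$
So $M(\Ab)\leq C\kp^2$, and Proposition~\ref{prop:lb} becomes
\begin{equation}\label{eq:lb-crit}
J(\psi,\ab;V)\geq I(V)-C\kp^{3/2}\,.
\end{equation}

{\bf Step 2.} (Critical points.)
We may assume $V\neq\emptyset$. Take $\chi(x)=\max\big(0,1-\kp^{1/2}\dist(x,V)\big)$. Then $\chi\geq\mathbf 1_V$ and $|\nabla\chi|\leq\kp^{1/2}$. Since $V$ is regular, $\int_\Om\chi\,dx\leq|V|+C\kp^{-1/2}$. Therefore \eqref{eq:var} yields
$$J(\psi,\ab;V)+\frac{\kp^2}2\int_V|\psi|^4\,dx\leq\frac{\kp^2}2|V|+C\kp^{3/2}\,.$$
Subtracting \eqref{eq:lb-crit} proves (1).

{\bf Step 3.} (Minimizers.)
For a minimizer, Proposition~\ref{prop:ub} says that $J(\psi,\ab;\Om)+M(\Ab)\leq I(\Om)+C\kp^{3/2}$. Combined with \eqref{eq:lb-crit} for $V=\Om$, this gives $M(\Ab)\leq C\kp^{3/2}$. Combined with \eqref{eq:var} for $\chi=1$, it gives
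$$\int_\Om|\psi|^4\,dx=|\Om|-\frac2{\kp^2}J(\psi,\ab;\Om)\geq-2\int_\Om g\Big(\frac H\kp|B_0(x)|\Big)dx-C\kp^{-1/2}\,.$$
The set $\Om\setminus V$ is regular, as its boundary lies in $\partial\Om\cup\partial V$. Subtracting (1) for this set gives the lower bound in (2). The upper bound is (1) for $V$.
\end{proof}

\appendix
\section{Vector potentials and gauge}\label{sec:gauge}

\begin{lemma}\label{lem:F}
For every $h\in L^2(\Om;\R)$ there is $\Wb\in\Hd$ with $\curl\Wb=h$ and $\|\Wb\|_{H^1(\Om)}\leq C\|h\|_{L^2(\Om)}$.
\end{lemma}

\begin{proof}
On a bounded $C^2$ domain, the equation $-\Delta f=h$ has a solution $f\in H^2(\Om)\cap H^1_0(\Om)$ with $\|f\|_{H^2}\leq C\|h\|_{L^2}$ \cite[Thms.~8.3 and~8.12]{GT}. Take $\Wb=(\partial_2f,-\partial_1f)$.
\end{proof}

\begin{lemma}\label{lem:gauge}
If $Q$ is a square of side $\ell$ and $\Wb\in H^1(Q;\R^2)$, there is $\varphi\in H^1(Q;\R)$ such that
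$$\|\Wb-\nabla\varphi\|_{L^2(Q)}\leq\ell\,\|\curl\Wb\|_{L^2(Q)}\,.$$
\end{lemma}

\begin{proof}
Let $Q=(0,\ell)^2$. For $\Wb$ smooth on $\overline Q$, set
$$\varphi(x)=\int_0^{x_1}W_1(t,x_2)\,dt+\int_0^{x_2}W_2(0,s)\,ds+c\,,$$
with $c$ chosen so that $\varphi$ has mean zero. Then
$$\Wb-\nabla\varphi=\Big(0,\int_0^{x_1}\curl\Wb(t,x_2)\,dt\Big)\,,$$
and the Cauchy-Schwarz inequality gives the estimate. By this estimate and Poincar\'e's inequality, the linear map $\Wb\mapsto\varphi$ is bounded for the $H^1$ norms. The general case follows by density.
\end{proof}

\end{document}
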